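\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ac}{\mathfrak{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\bf Proof.}]\ignorespaces}%
{\hfill$\square$\endtrivlist}

\begin{document}

\title{Attractors for plate models with strong nonlinear damping:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider abstract plate equations with a strong damping that depends on the
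displacement and on the velocity. We give a short self-contained proof of the
theorem of Chueshov and Kolbasin on their long-time dynamics: there is a compact
global attractor, it is finite dimensional and regular, and there are an
exponential attractor and finite sets of determining functionals. The proof rests
on one differential inequality with constant coefficients, obtained by weighting
the distance between two solutions with an exponential of their energies. The same
inequality gives exponential convergence to hyperbolic equilibria. One hypothesis
of the original theorem turns out to be superfluous. Another one, boundedness of
the set of equilibria, is used there tacitly, and we show that the statement is
false without it.
\end{abstract}

\section{Introduction}

Let $H$ be a separable Hilbert space with norm $|\cdot|$ and inner product
$(\cdot,\cdot)$. This paper deals with the problem
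\begin{equation}\label{eq}
u_{tt}+D(u,u_t)+\cA u+F(u)=0,\quad t>0;\qquad u(0)=u_0,\quad u_t(0)=u_1,
\end{equation}
under the following hypotheses, taken from Chueshov and Kolbasin \cite{CK}.

\begin{assumption}\label{A1}
{\rm There are $\theta\in(0,1]$ and $\delta>0$ for which the following holds.
\begin{enumerate}
\item[{\bf (A)}] $\cA$ is a positive self-adjoint operator in $H$ with compact
resolvent. Its orthonormal eigenvectors are $e_1,e_2,\ldots$, its eigenvalues are
$0<\lambda_1\le\lambda_2\le\cdots$, and $P_n$ is the orthogonal projection on the
span of $e_1,\ldots,e_n$. We write $H_s$, $s\in\R$, for the Hilbert scale with
norms $|u|_s=|\cA^{s/2}u|$, and use $(\cdot,\cdot)$ for its duality pairings as
well. The phase space is $\cH=H_1\times H$, with $\|(u;v)\|^2=|u|_1^2+|v|^2$.

\item[{\bf (D)}] $D$ maps $H_1\times H_\theta$ into $H_{-\theta}$. For each
$\varrho>0$ there are $\alpha_\varrho,\gamma_\varrho,C_\varrho>0$ such that, for
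all states in $H_1\times H_\theta$ of $\cH$-norm at most $\varrho$,
\begin{gather*}
(D(u,v),v)\ge\alpha_\varrho|v|_\theta^2,\qquad
|D(u,v)|_{-\theta}\le C_\varrho|v|_\theta,\\
(D(u^1,v^1)-D(u^2,v^2),v^1-v^2)\ge\gamma_\varrho|v^1-v^2|_\theta^2
-C_\varrho|u^1-u^2|_{1-\delta}^2\big(1+|v^1|_\theta^2+|v^2|_\theta^2\big),\\
|D(u^1,v^1)-D(u^2,v^2)|_{-\theta}\le C_\varrho\left[|v^1-v^2|_\theta
+|u^1-u^2|_\sigma\big(1+|v^1|_\theta+|v^2|_\theta\big)\right].
\end{gather*}
Here $\sigma=1$ if $\theta<1$, and $\sigma=1-\delta$ if $\theta=1$.

\item[{\bf (F)}] $F:H_1\to H_{-\theta}$ is the Fr\'echet derivative of a
$C^1$ functional $\Pi$ on $H_1$, and
\[
|F(u^1)-F(u^2)|_{-\theta}\le C_\varrho|u^1-u^2|_{1-\delta}
\quad\mbox{for } |u^1|_1,|u^2|_1\le\varrho .
\]
Moreover, $\Pi(u)\ge-\eta|u|_1^2-C$ on $H_1$ for some $\eta<1/2$ and $C\ge0$.
\end{enumerate}}
\end{assumption}

Decreasing $\delta$ only weakens these conditions. So we may assume that
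$\delta<1$, and that $\theta\le1-\delta$ if $\theta<1$. Then
\begin{equation}\label{exps}
\mbox{one of the numbers $\theta,\sigma$ equals $1$, and the other is at most $1-\delta$.}
\end{equation}

\begin{remark}
{\rm The list in \cite{CK} contains a further hypothesis, (Diii), which includes
weak continuity of $v\mapsto D(u,v)$ from $L_2(0,T;H_\theta)$ to
$L_2(0,T;H_{-\theta})$. We do not use it. This is a real gain: testing that
condition on velocities which oscillate rapidly in time between two values shows
that, read literally, it makes $D$ linear in $v$.}
\end{remark}

The motivating examples are the Kirchhoff, von Karman and Berger plates with
Kelvin--Voigt, structural and viscous damping; see Section~\ref{s:appl}.

The main theorem of \cite{CK} was proved by the quasi-stability method of Chueshov
and Lasiecka \cite{CL04,CL08,CL10}; see also \cite[Section 6.2]{CL12} and
\cite{Chu15}. Two integral multiplier estimates and an iteration over long time
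intervals lead to a quasi-stability inequality, and each assertion is then drawn
from a separate general theorem of \cite[Section 7.9]{CL10}. Both halves have known
shortcuts. For a difference $z$ of solutions one can add the classical cross term
$(z,z_t)$ to the energy and apply Gronwall's lemma; see \cite{Chu12} for such
functionals in a related model. The statements on dimension and on exponential
attraction can be reduced to a single covering condition, as shown by
Pra\v z\'ak \cite{Pr} and by Czaja and Sonner \cite{CS}. Even so, the decay factor
in the quasi-stability inequality is $Ce^{-\omega t}$ with a large $C$. A
contraction therefore appears only after a long time, and the compact remainder is
a seminorm on pieces of trajectories. One then has to work in a space of such
pieces, as in \cite{MP}.

Our simplification is to remove the constant $C$. We build the integrating factor
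of Gronwall's lemma into the distance, as a function of the two \emph{states}. With
$\cE$ the energy, the function
\[
W=e^{\mu[\cE(y^1)+\cE(y^2)]}\left(|z|_1^2+|z_t|^2+2\eps(z,z_t)\right),
\qquad y^i=(u^i;u^i_t),\quad z=u^1-u^2,
\]
is comparable to $\|y^1-y^2\|^2$ on bounded sets and satisfies
\[
W'+\omega W\le C|z|^2 .
\]
Thus $W$ contracts over a \emph{short} time as soon as the two displacements are
close in $H$ at \emph{one instant}. The covering condition then follows in a few
lines from compactness of the embedding $H_1\subset H$. We need no observability
estimate, no space of trajectories and no theorem on attractors or quasi-stable
systems. The Aubin--Lions lemma is not needed either, even for existence of
solutions.

Distances weighted by a Lyapunov function are known in other subjects, notably
conservation laws \cite{BLY} and ergodicity of stochastic equations \cite{HM}; we
have not seen them used for \eqref{eq}. The later steps are standard ideas, which
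we write out in full. Iterated coverings go back to Ladyzhenskaya \cite{Lad}.
Exponential attractors are built from nets as in \cite{EFNT,Pr,CS}. The gradient
structure is handled by LaSalle's invariance argument \cite{Hale}. Time shifts and
the completeness defect are used as in \cite{CL10,Chu98}.

Our main result, Theorem~\ref{th:main}, contains all the assertions of
\cite[Theorem 3.1]{CK}, with one correction: the set of equilibria must be assumed
bounded. This is necessary for a global attractor to exist and does not follow from
the other hypotheses (Remark~\ref{re:N}). We also prove the second result of
\cite{CK}, on the rate of stabilization (Theorem~\ref{th:rate}).

Section~\ref{s:prel} constructs the dynamical system. The results are stated in
Section~\ref{s:main} and proved in Section~\ref{s:proofs}. In Section~\ref{s:appl}
we check that the equilibria of the concrete models are bounded. The letters $c$
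and $C$ stand for positive constants whose values may change at each occurrence.

\section{Preliminaries}\label{s:prel}

\subsection{Well-posedness}

For $y=(u;v)$ put
\[
G(y)=D(u,v)+F(u),\qquad \cE(y)=\tfrac12\|y\|^2+\Pi(u).
\]
By (F), the energy $\cE$ is continuous on $\cH$, bounded on bounded sets, and
satisfies $\cE(y)\ge c\|y\|^2-C$. Given two states
$y^i=(u^i;v^i)\in H_1\times H_\theta$, we write
\[
z=u^1-u^2,\quad w=v^1-v^2,\quad g=G(y^1)-G(y^2),\quad
k=|v^1|_\theta^2+|v^2|_\theta^2 .
\]
On each ball of $\cH$, Assumption~\ref{A1} and Young's inequality give
\begin{align}
(g,w)&\ge c|w|_\theta^2-C(1+k)|z|_{1-\delta}^2,\label{mon}\\
|g|_{-\theta}&\le C\big(|w|_\theta+(1+k)^{1/2}|z|_\sigma\big),\label{lip}\\
|G(u;v)|_{-\theta}&\le C(1+|v|_\theta).\label{growth}
\end{align}

By a \emph{weak solution} on $[0,T]$ we mean a function $u\in L_\infty(0,T;H_1)$
with $u_t\in L_\infty(0,T;H)\cap L_2(0,T;H_\theta)$ that solves \eqref{eq} in
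distributions. By \eqref{growth}, $u_{tt}\in L_2(0,T;H_{-1})$. Hence
$y(t)=(u(t);u_t(t))$ is weakly continuous in $\cH$, and the initial conditions make
sense.

\begin{theorem}\label{th:wp}
Under Assumption~\ref{A1} the following holds.
\begin{enumerate}
\item[{\bf 1.}] For each $(u_0;u_1)\in\cH$ there is exactly one weak solution on
$\R_+$. It satisfies $y\in C(\R_+;\cH)$ and
\begin{equation}\label{energy}
\cE(y(t))+\int_0^t(D(u,u_t),u_t)\,ds=\cE(y(0)).
\end{equation}
\item[{\bf 2.}] For two weak solutions, $\|y^1-y^2\|^2$ and $(z,z_t)$ are locally
absolutely continuous, and almost everywhere
\begin{equation}\label{ident}
\frac{d}{dt}\|y^1-y^2\|^2=-2(g,z_t),\qquad
\frac{d}{dt}(z,z_t)=|z_t|^2-|z|_1^2-(g,z).
\end{equation}
If $\|y^i(0)\|\le\varrho$, then
\begin{equation}\label{cont}
\|y^1(t)-y^2(t)\|\le C_{\varrho,T}\|y^1(0)-y^2(0)\|,\qquad 0\le t\le T.
\end{equation}
\end{enumerate}
\end{theorem}

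\begin{proof}
Let $y^n=(u^n;u^n_t)$ solve the Galerkin system
\[
u^n_{tt}+\cA u^n+P_ng^n=0,\qquad g^n=G(y^n),\qquad y^n(0)=(P_nu_0;P_nu_1),
\]
whose nonlinearity is locally Lipschitz by \eqref{lip}. These solutions satisfy
\eqref{energy}. So they are global, and $\sup_t\|y^n\|$ and
$\int_0^\infty|u^n_t|_\theta^2\,dt$ are bounded in terms of $\|(u_0;u_1)\|$. Fix
$T$. By \eqref{growth}, $g^n$ is bounded in $L_2(0,T;H_{-\theta})$. Pass to a
subsequence along which $u^n_t$ has a weak limit $v$ in $L_2(0,T;H_\theta)$.

For $j>n$, subtract the two systems and multiply by $u^j_t-u^n_t$:
\[
\frac12\frac{d}{dt}\|y^j-y^n\|^2+(g^j-g^n,u^j_t-u^n_t)=-(g^n,(I-P_n)u^j_t).
\]
By \eqref{mon} and Gronwall's lemma,
\begin{multline*}
d_{jn}^2:=\max_{[0,T]}\|y^j-y^n\|^2+\int_0^T|u^j_t-u^n_t|_\theta^2\,dt\\
\le C_T\Big(\|y^j(0)-y^n(0)\|^2
+\max_{t\le T}\Big|\int_0^t(g^n,(I-P_n)u^j_t)\,ds\Big|\Big).
\end{multline*}
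For fixed $n$, the last integrals are equicontinuous in $t$ and converge pointwise
as $j\to\infty$. Hence they converge uniformly. Their limit is bounded by
$C_T\|(I-P_n)v\|_{L_2(0,T;H_\theta)}$, which tends to $0$ as $n\to\infty$. Thus
$\lim_n\limsup_jd_{jn}=0$, and by the triangle inequality the subsequence is Cauchy
for the norm defining $d_{jn}$. So $y^n\to y$ in $C([0,T];\cH)$ and $u^n_t\to u_t$
in $L_2(0,T;H_\theta)$. By \eqref{lip} and (F), $g^n\to G(y)$ and $F(u^n)\to F(u)$
in $L_2(0,T;H_{-\theta})$. We can therefore pass to the limit in the equation and
in \eqref{energy}.

For any two weak solutions, $z_{tt}+\cA z+g=0$ with $g\in L_2(0,T;H_{-\theta})$.
Multiply by $P_nz_t$ and by $P_nz$, integrate in time and let $n\to\infty$. This
gives \eqref{ident}. By \eqref{mon},
$\frac{d}{dt}\|y^1-y^2\|^2\le C(1+k)\|y^1-y^2\|^2$, where $k\in L_1(0,T)$.
Gronwall's lemma yields uniqueness and then, with the bounds above, \eqref{cont}.
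\end{proof}

\subsection{Generation of a dynamical system}

By Theorem~\ref{th:wp}, the formula $S(t)y(0)=y(t)$ defines a semigroup on $\cH$
that is continuous in $t$ and in the initial state. Its set of equilibria is
$\cN=\{(\phi;0)\in\cH:\cA\phi+F(\phi)=0\}$. The sets
\[
B_R=\{y\in\cH:\cE(y)\le R\}
\]
are closed, bounded and positively invariant, and each bounded set lies in one of
them. For solutions in $B_R$, relation \eqref{energy} gives, with
$\alpha=\alpha(R)>0$,
\begin{equation}\label{diss}
\frac{d}{dt}\cE(y(t))\le-\alpha|u_t|_\theta^2,\qquad
\int_0^\infty|u_t|_\theta^2\,dt\le C .
\end{equation}
In particular, $y\in\cN$ whenever $\cE(S(t)y)$ is constant. Put
$\tilde\cH=H_\theta\times H_{-1}$. By \eqref{eq}, \eqref{growth} and \eqref{diss},
for $y\in B_R$ and $0\le t-s\le1$,
\begin{equation}\label{holder}
\|S(t)y-S(s)y\|_{\tilde\cH}\le C\int_s^t(1+|u_t|_\theta)\,d\xi\le C(t-s)^{1/2}.
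\end{equation}

A \emph{global attractor} is a closed bounded set $\Ac$ such that $S(t)\Ac=\Ac$ for
all $t\ge0$ and $\sup_{y\in B}\dist(S(t)y,\Ac)\to0$ as $t\to\infty$ for each bounded
$B$. A \emph{full trajectory} is a curve $y:\R\to\cH$ with $S(t)y(s)=y(t+s)$ for
$t\ge0$ and $s\in\R$. The \emph{unstable set} $\mathbb{M}_+(\cN)$ is the union of
the full trajectories for which $\dist(y(t),\cN)\to0$ as $t\to-\infty$.

\section{Main results}\label{s:main}

\begin{theorem}\label{th:main}
Suppose that Assumption~\ref{A1} holds and that $\cN$ is bounded. Then
$(\cH,S(t))$ has a compact global attractor $\Ac$, and the following assertions
hold.
\begin{enumerate}
\item[{\bf (1)}] $\Ac=\mathbb{M}_+(\cN)$, and $\dist(S(t)y,\cN)\to0$ as
$t\to+\infty$ for each $y\in\cH$.
\item[{\bf (2)}] The fractal dimension of $\Ac$ in $\cH$ is finite.
\item[{\bf (3)}] For the full trajectories in $\Ac$, the triples $(u;u_t;u_{tt})$
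form a bounded subset of $L_\infty(\R;H_{2-\theta}\times H_1\times H)$.
\item[{\bf (4)}] There is a generalized fractal exponential attractor: a compact
positively invariant set $\Ac_{\exp}\subset\cH$, of finite fractal dimension in
$\tilde\cH=H_\theta\times H_{-1}$, such that for some $\gamma>0$ and each bounded
$B\subset\cH$
\[
\sup_{y\in B}\dist_\cH(S(t)y,\Ac_{\exp})\le C_Be^{-\gamma t},\qquad t\ge0 .
\]
\item[{\bf (5)}] There is $\eps_0>0$ with the following property. Let
$\cL=\{l_1,\ldots,l_N\}$ be linear functionals on $H_1$ whose completeness defect
\[
\epsilon_\cL=\sup\{|u|:\ |u|_1\le1,\ l_1(u)=\cdots=l_N(u)=0\}
\]
is at most $\eps_0$. If two solutions satisfy
$\max_j\int_t^{t+1}|l_j(u^1-u^2)|^2\,ds\to0$ as $t\to\infty$, then
$\|y^1(t)-y^2(t)\|\to0$.
\end{enumerate}
\end{theorem}

Here the fractal dimension of a set $M$ is
$\dim_fM=\limsup_{r\to0}\ln N(M,r)/\ln(1/r)$, where $N(M,r)$ is the least number of
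sets of diameter at most $2r$ that cover $M$. If $0<q<1$ and, for each $n$, the set
$M$ is covered by $N_n$ sets of diameter at most $Cq^n$, then
\begin{equation}\label{dim}
\dim_fM\le\limsup_{n\to\infty}\frac{\ln N_n}{n\ln(1/q)} .
\end{equation}

\begin{remark}\label{re:N}
{\rm Boundedness of $\cN$ is missing from the statement of \cite[Theorem 3.1]{CK}
(arXiv version), although the criterion applied in its proof,
\cite[Theorem 2.3]{CK}, requires it. It is necessary, since a global attractor
contains $\cN$. To see that it is not automatic, take
\[
D(u,v)=\cA^\theta v,\qquad \Pi(u)=\lambda_1(s\sin s+\cos s),\qquad
F(u)=\lambda_1(s\cos s)\,e_1,\qquad s=(u,e_1).
\]
All hypotheses of \cite{CK} hold, yet $((2j+1)\pi e_1;0)\in\cN$ for every integer
$j$. So Theorem~\ref{th:main} covers every case in which the original statement is
true. If $\cN$ is unbounded, the proof below still gives all the conclusions for
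the restriction of $S(t)$ to any nonempty $B_R$, with $\cN\cap B_R$ in place of
$\cN$.}
\end{remark}

The next theorem contains \cite[Theorem 3.2]{CK}.

\begin{theorem}\label{th:rate}
Suppose that Assumption~\ref{A1} holds and that $\cN$ is finite. For each
$(\phi;0)\in\cN$ let $F:H_1\to H_{-1}$ be Fr\'echet differentiable at $\phi$, and
let $\cA+F'(\phi)$ be injective on $H_1$. Then for each $y\in\cH$ there are
$y_*\in\cN$ and $C,\gamma>0$ such that $\|S(t)y-y_*\|\le Ce^{-\gamma t}$ for
$t\ge0$.
\end{theorem}

\section{Proofs}\label{s:proofs}

In Sections~\ref{ss:W} and \ref{ss:cover} we fix $R$ with $B_R\ne\emptyset$.
Constants may depend on $R$, but not on the solutions in $B_R$.

\subsection{The weighted distance}\label{ss:W}

\begin{proposition}\label{pr:W}
There are $\omega>0$ and a function $W$ on $B_R\times B_R$ with
\[
c\|y^1-y^2\|^2\le W(y^1,y^2)\le C\|y^1-y^2\|^2
\]
such that, for any two solutions in $B_R$, the function $W(t)=W(y^1(t),y^2(t))$ is
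locally absolutely continuous and
\begin{equation}\label{key}
W'+\omega W\le C|z|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $V=\|y^1-y^2\|^2+2\eps(z,w)$ with $0<\eps\le1$; along solutions $w=z_t$. By
\eqref{lip} and \eqref{exps},
\[
2|(g,z)|\le2|g|_{-\theta}|z|_\theta
\le C|z|_1\big(|z_t|_\theta+(1+k)^{1/2}|z|_{1-\delta}\big)
\le|z|_1^2+C|z_t|_\theta^2+C(1+k)|z|_{1-\delta}^2 .
\]
Hence \eqref{ident} and \eqref{mon} give
\[
V'\le-(2c-C\eps)|z_t|_\theta^2-\eps|z|_1^2+C(1+k)|z|_{1-\delta}^2 .
\]
Fix $\eps$ so small that $\frac12\|y^1-y^2\|^2\le V\le2\|y^1-y^2\|^2$ and the first
term on the right is at most $-\eps|z_t|^2$. By interpolation,
$C|z|_{1-\delta}^2\le\frac\eps2|z|_1^2+C'|z|^2$. Also
$Ck|z|_{1-\delta}^2\le C_1kV$. Therefore
\[
V'+\tfrac\eps4V\le C_1kV+C|z|^2 .
\]
Now put $\mu=C_1/\alpha$ and $W=e^{\mu[\cE(y^1)+\cE(y^2)]}V$. By \eqref{diss}, the
derivative of the exponent is at most $-C_1k$, which cancels the term $C_1kV$.
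Since $\cE$ is bounded on $B_R$, the proposition follows with $\omega=\eps/4$.
\end{proof}

We shall mostly use the integrated form of \eqref{key}:
\begin{equation}\label{keyint}
W(t)\le e^{-\omega(t-s)}W(s)+\frac C\omega\big(1-e^{-\omega(t-s)}\big)
\max_{[s,t]}|z|^2,\qquad s\le t .
\end{equation}

\subsection{Coverings}\label{ss:cover}

\begin{lemma}\label{le:cover}
There are $\tau>0$, $q\in(0,1)$ and an integer $K$ such that, for each $n\ge0$, the
set $S(n\tau)B_R$ is a union of at most $K^n$ sets of diameter at most $Cq^n$.
\end{lemma}

\begin{proof}
Say that $X\subset B_R$ has \emph{size} $r>0$ if $W\le r^2$ on $X\times X$. The
first components of the points of such a set lie in a ball of $H_1$ of radius $Cr$.
Let $0<\tau\le1$. Since $H_1\subset H$ is compact, this ball can be cut into $K$
parts of $H$-diameter at most $\tau r$. By translation and scaling, $K$ depends on
$\tau$ but not on $X$ or $r$. Cut $X$ accordingly.

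For two solutions starting in the same part, $|z(0)|\le\tau r$, and $|z_t|\le Cr$ on
$[0,1]$ by \eqref{cont}. So $|z|\le C\tau r$ on $[0,\tau]$, and \eqref{keyint} gives
\[
W(\tau)\le(e^{-\omega\tau}+C\tau^3)\,r^2 ,
\]
with $C$ independent of $\tau$. Fix $\tau$ so small that
$q^2:=e^{-\omega\tau}+C\tau^3<1$. Then $S(\tau)X$ is a union of $K$ sets of size
$qr$. It remains to iterate, starting from $X=B_R$.
\end{proof}

\begin{lemma}\label{le:M}
$B_R$ contains a compact positively invariant set $M_R$ of finite fractal dimension
in $\tilde\cH$ such that $\dist_\cH(S(t)y,M_R)\le Ce^{-\gamma t}$ for some
$\gamma>0$ and all $y\in B_R$, $t\ge0$.
\end{lemma}

\begin{proof}
Form $E_n\subset S(n\tau)B_R$ by choosing one point from each nonempty set in
Lemma~\ref{le:cover}. Let $M_R$ be the closure in $\cH$ of the positively invariant
set $M=\bigcup_{n\ge0}\bigcup_{t\ge0}S(t)E_n$. For $t\ge n\tau$, the set
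$S(t)B_R\subset S(n\tau)B_R$ lies within $Cq^n$ of $E_n$. This is the exponential
attraction. Next, for each $n$,
\[
M\subset S(n\tau)B_R\ \cup\
\{S(t)y:\ 0\le t\le n\tau,\ y\in E_0\cup\cdots\cup E_{n-1}\}.
\]
The first set on the right is covered by $K^n$ sets of diameter at most $Cq^n$. The
second consists of at most $nK^n$ compact arcs. Hence $M$ is totally bounded in
$\cH$, and $M_R$ is compact. Cut the arcs into time intervals of length at most
$q^{2n}$. By \eqref{holder}, $M$ and hence $M_R$ are covered by
$C(1+n^2)K^nq^{-2n}$ sets of $\tilde\cH$-diameter at most $Cq^n$. By \eqref{dim},
the dimension of $M_R$ in $\tilde\cH$ is at most $2+\ln K/\ln(1/q)$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{th:main}}

{\bf 1.} Let $\Ac$ be the union of all bounded full trajectories. Clearly
$S(t)\Ac=\Ac$. We claim that, for any $R$,
\begin{equation}\label{ac}
\mbox{if $y_n\in B_R$ and $t_n\to\infty$, then a subsequence of $S(t_n)y_n$
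converges to a point of $\Ac$.}
\end{equation}
Indeed, for each integer $j\ge0$ the points $S(t_n-j)y_n$ approach the compact set
$M_R$. Along a diagonal subsequence they converge to points $x_j\in B_R$, and
$S(1)x_{j+1}=x_j$ by continuity. So $x_0$ lies on a full trajectory in $B_R$.

Let $y(t)$ be either any solution, with $s_n\to+\infty$, or a bounded full
trajectory, with $s_n\to-\infty$. By \eqref{ac}, a subsequence of $y(s_n)$
converges to some $y_*$; in the second case write $y(s_n)=S(n)y(s_n-n)$. Since
$\cE(y(\cdot))$ is monotone and bounded, $\cE(S(t)y_*)=\lim_n\cE(y(s_n+t))$ does not
depend on $t\ge0$. Hence $y_*\in\cN$. The first case shows that
$\dist(S(t)y,\cN)\to0$. The second shows that $\Ac\subset\mathbb{M}_+(\cN)$, and
that $\cE\le R_0:=\sup_\cN\cE<\infty$ on $\Ac$. Conversely, a full trajectory that
approaches the bounded set $\cN$ as $t\to-\infty$ is bounded. Thus
$\Ac=\mathbb{M}_+(\cN)$.

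By \eqref{ac}, $\Ac$ attracts every bounded set uniformly. It is also compact, again
by \eqref{ac}, because any sequence in $\Ac$ has the form $S(n)y_n$ with
$y_n\in B_{R_0}$.

In the remaining steps we take $R=R_0+1$. Then $B_R$ is a neighbourhood of the
compact set $\Ac$, so every bounded set enters $B_R$ in finite time and stays there.

\smallskip\noindent
{\bf 2.} We have $\Ac=S(n\tau)\Ac\subset S(n\tau)B_R$. By Lemma~\ref{le:cover} and
\eqref{dim}, $\dim_f\Ac\le\ln K/\ln(1/q)$.

\smallskip\noindent
{\bf 3.} Let $y(t)$ be a full trajectory in $\Ac$. Apply \eqref{keyint} to
$y(\cdot+h)$ and $y(\cdot)$. Here $|z|\le C|h|$, since $|u_t|\le C$, and $W$ is
bounded. Letting $s\to-\infty$ we get $\|y(t+h)-y(t)\|\le C|h|$. So $y$ is Lipschitz
with values in the Hilbert space $\cH$, and $|u_t|_1+|u_{tt}|\le C$ almost
everywhere. By \eqref{eq} and \eqref{growth},
\[
|u|_{2-\theta}=|\cA u|_{-\theta}\le|u_{tt}|_{-\theta}+C(1+|u_t|_\theta)\le C .
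\]
The constants do not depend on the trajectory. By weak lower semicontinuity of the
norms, the bounds for $u$ and $u_t$ hold at every $t$.

\smallskip\noindent
{\bf 4.} Since $B_R$ absorbs bounded sets, Lemma~\ref{le:M} shows that we can take
$\Ac_{\exp}=M_R$.

\smallskip\noindent
{\bf 5.} Put $\ell(z)=(\sum_j|l_j(z)|^2)^{1/2}$. Split $z=z'+z''$, where
$\ell(z')=0$ and $z''$ lies in a fixed complement of $\bigcap_j\ker l_j$ in $H_1$.
This complement is finite dimensional and $\ell$ is a norm on it, so
$|z''|_1\le C_\cL\ell(z)$. Hence
\[
|z|\le\epsilon_\cL|z'|_1+|z''|\le\epsilon_\cL|z|_1+C_\cL\ell(z).
\]
Once both solutions have entered $B_R$, inequality \eqref{key} gives
$W'+\omega W\le C_2\epsilon_\cL^2W+C_\cL\ell(z)^2$, where $C_2$ depends neither on
$\cL$ nor on the solutions. Let $\eps_0^2=\omega/(2C_2)$. For
$\epsilon_\cL\le\eps_0$ we obtain
\[
W(t+1)\le e^{-\omega/2}W(t)+C_\cL\int_t^{t+1}\ell(z)^2\,ds .
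\]
As $W$ is bounded, taking upper limits as $t\to\infty$ shows that $W(t)\to0$.
\hfill$\square$

\subsection{Proof of Theorem~\ref{th:rate}}

Since $\cN$ is finite and trajectories are continuous, Theorem~\ref{th:main}(1)
shows that $S(t)y\to y_*=(\phi;0)\in\cN$. Take $R=\cE(y)$ and put
\[
z=u-\phi,\qquad W(t)=W(S(t)y,y_*),\qquad \Phi(t)=\cE(S(t)y)-\cE(y_*).
\]
Using $\cA\phi=-F(\phi)$ and (F), we find
\[
0\le\Phi=\tfrac12\|S(t)y-y_*\|^2+\int_0^1(F(\phi+\xi z)-F(\phi),z)\,d\xi\le CW .
\]
By (F), $|F'(\phi)w|_{-1}\le C|w|_{1-\delta}$, so $F'(\phi):H_1\to H_{-1}$ is
compact. By the Fredholm alternative, $L=\cA+F'(\phi)$ is an isomorphism of $H_1$
onto $H_{-1}$. Equation \eqref{eq} reads
\[
Lz=-u_{tt}-D(u,u_t)-\rho,\qquad |\rho|_{-1}=o(1)\,|z|_1\quad\mbox{as } t\to\infty .
\]
Let $\bar z=\int_0^16\xi(1-\xi)z(t+\xi)\,d\xi$. Average the equation with the same
weight and integrate the term $u_{tt}$ by parts. By (D) and \eqref{cont},
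\[
|\bar z|_1\le C|L\bar z|_{-1}\le C\int_t^{t+1}|u_t|_\theta\,ds+o(1)\,W(t)^{1/2}.
\]
Moreover, $|z-\bar z|\le\int_t^{t+1}|u_t|\,ds$ on $[t,t+1]$. By \eqref{diss} it
follows that
\[
\max_{[t,t+1]}|z|^2\le C[\Phi(t)-\Phi(t+1)]+o(1)\,W(t).
\]
For large $t$, \eqref{keyint} now gives
$W(t+1)\le e^{-\omega/2}W(t)+C_3[\Phi(t)-\Phi(t+1)]$. The function $U=W+C_3\Phi$
satisfies $W\le U\le CW$, and therefore
\[
U(t+1)\le U(t)-(1-e^{-\omega/2})W(t)\le(1-c)U(t).
\]
So $U$, and with it $W$, decays exponentially.\hfill$\square$

\section{Applications}\label{s:appl}

Assumption~\ref{A1} is discussed for concrete models in \cite[Section 5]{CK}, and
we do not repeat that discussion. We only show that, whenever it holds for those
models, $\cN$ is bounded. Equilibria satisfy $|\phi|_1^2=-(F(\phi),\phi)$, so it is
enough to check that
\begin{equation}\label{coer}
(F(u),u)\ge-\nu|u|_1^2-C,\quad u\in H_1,\qquad\mbox{for some }\nu<1 .
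\end{equation}

\subsection{Plate models}

For hinged plates, $H=L_2(\Omega)$ with $\Omega\subset\R^2$ smooth and bounded, and
$\cA$ is the square of the Dirichlet Laplacian. The load is $p\in H$. In the
Kirchhoff model
\[
F(u)=-\kappa\,{\rm div}\left(|\nabla u|^a\nabla u-\beta|\nabla u|^b\nabla u\right)
+\varphi(u)-p,\qquad \liminf_{|s|\to\infty}\varphi(s)/s>-\lambda_1,
\]
with $\kappa\ge0$, $\beta\in\R$ and $a>b\ge0$. The function
$s^{a+2}-\beta s^{b+2}$ is bounded below for $s\ge0$, and
$\varphi(s)s\ge-\nu'\lambda_1s^2-C$ for some $\nu'\in[0,1)$. This gives
\eqref{coer}.

In the von Karman and Berger models, $F(u)=F_3(u)+F_1u-p$, where $F_1$ is linear
and $F_3$ is homogeneous of degree three. The quantity $(F_3(u),u)$ is nonnegative:
it equals $\int_\Omega|\Delta v(u)|^2dx$, with $v(u)$ the Airy stress function, or
$\kappa(\int_\Omega|\nabla u|^2dx)^2$, respectively. From
$\Pi(u)-\Pi(0)=\int_0^1(F(\xi u),u)\,d\xi$ we get
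\[
(F(u),u)=2\Pi(u)-2\Pi(0)+\tfrac12(F_3(u),u)+(p,u)\ge-2\eta|u|_1^2-C+(p,u).
\]
Since $2\eta<1$, this gives \eqref{coer}.

\subsection{Wave equation}

For the strongly damped wave equation of \cite[Section 5.2]{CK}, $\cA$ is minus the
Dirichlet Laplacian and $F(u)=\varphi(u)-p$, with
$\liminf_{|s|\to\infty}\varphi(s)/s>-\lambda_1$. Inequality \eqref{coer} follows as
for the Kirchhoff model with $\kappa=0$.

\end{document}
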